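\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hz}{\hat z}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ising model on random triangulations of the disk:\\ two critical windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Turunen (\emph{Commun.\ Math.\ Phys.} 397, 2023) found the asymptotics of the partition function and the local limit of the Boltzmann Ising-triangulation of the disk, with Dobrushin boundary condition, at every fixed temperature. They asked whether the model has a critical window. We make their results uniform in the temperature. We give an explicit asymptotic formula for the partition function, valid when the boundary lengths $p,q$ tend to infinity and the coupling $\nu$ tends to $\nu_c$ at arbitrary relative speeds. It shows that there are \emph{two} windows. The first has width $p^{-2/3}$ and is described by the Airy function. The second has width $p^{-1/3}$ and lies on the high temperature side. Between them the perimeter exponent is $5/3$, a value that occurs at no fixed temperature. We find the scaling limit of the time needed to explore the main interface in all five resulting regimes. The local limit detects neither window: local convergence is locally uniform in $\nu$, and the limit is continuous across $\nu_c$.
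\end{abstract}

\section{Introduction}

The Ising model on random planar lattices was solved by Kazakov and Boulatov \cite{Kaz86,BK87}, who used a two-matrix integral to show that it has a phase transition of third order. Bernardi and Bousquet-M\'elou \cite{BBM11} later gave a solution based on Tutte's recursive decomposition, which opened the way to a probabilistic study. For spins on the vertices of a triangulation, local limits, clusters and interfaces are studied in \cite{AMS21,AM22,Tur20}. For spins on the faces of a triangulation of the disk, Chen and Turunen treated the critical temperature in \cite{CT20} and every fixed ferromagnetic temperature in \cite{CT23}.

The introduction of \cite{CT23} asks what happens when the temperature approaches its critical value while the perimeter grows, and whether there is a critical window with a behavior of its own. The question is said there to be under investigation, and we know of no published answer. This paper answers it. We first recall the model.

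\paragraph{Ising-triangulations.}
A triangulation of the $\ell$-gon is a rooted planar map whose internal faces are triangles and whose external face is bounded by a simple cycle of length $\ell$. Loops and multiple edges are allowed, and a single edge counts as a triangulation of the $2$-gon. We put a spin $\pm$ on each internal face. A word $w\in\{+,-\}^\ell$ prescribes the spins outside the boundary edges. A configuration has weight $\nu>1$ per edge separating equal spins and weight $t$ per internal face, and $z_w$ is the sum of these weights.

As in \cite{CT23}, $t$ is always set to the radius of convergence $t_c=t_c(\nu)$, where $z_w$ is finite. For the Dobrushin word $w=+^p-^q$ we write $z_{p,q}$, with $z_{0,0}=1$, and we denote by $\PP^\nu_{p,q}$ the associated probability measure. The two boundary arcs meet at the root vertex $\rho$ and at a second vertex $\rho^\dagger$.

\paragraph{Partition functions and the phase diagram.}
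Let $u_c=u_c(\nu)$ be the radius of convergence of $\sum_p z_{p,0}u^p$, and put $\hz_{p,q}=u_c^{p+q}z_{p,q}$. The critical coupling is $\nu_c=1+2\sqrt7$. By \cite[Theorem~2]{CT23}, if $\nu$ is \emph{fixed} and $p,q\to\infty$ with $q/p$ bounded away from $0$ and $\infty$, then
\begin{equation}\label{eq:CT}
\hz_{p,q}\sim
\begin{cases}
b(\nu)\,\Gamma(-3/2)^{-2}\,(pq)^{-5/2}&\text{if }\nu>\nu_c,\\[2pt]
\mathrm{cst}\cdot\int_0^\infty (p+\ell)^{-7/3}(q+\ell)^{-7/3}\dd\ell&\text{if }\nu=\nu_c,\\[2pt]
b(\nu)\,\Gamma(-3/2)^{-1}\,(p+q)^{-5/2}&\text{if }\nu<\nu_c,
\end{cases}
\end{equation}
where $b$ is positive and continuous on $(1,\infty)\setminus\{\nu_c\}$.

To state our formula, let
\[
\theta=\tfrac{2\sqrt7}{9}(\nu-\nu_c),\qquad \theta_\pm=\max(\pm\theta,0),\qquad
a=\theta_+^{1/2}+\tfrac13\theta_-,\qquad \tau=\tfrac13\theta_+^{3/2}.
\]
For $\zeta,\xi>0$, define $s(\zeta)=\frac1{12}\zeta(\zeta+3a)^2$ and $\varrho=\varrho_1+\theta_-\varrho_2$, where
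\[
\varrho_2(\zeta)=\frac{3}{320\pi}\,\zeta\sqrt{3\zeta(\zeta+4a)},\qquad
\varrho_1(\zeta)=\tfrac12(\zeta+2a)(\zeta+4a)\,\varrho_2(\zeta),
\]
and define the kernel
\[
\cK(\zeta,\xi)=
\begin{cases}
\dfrac1{s(\zeta)+s(\xi)+\tau}&\text{if }\theta\ge0,\\[10pt]
\dfrac{12(\zeta+\xi+6a)}{(\zeta-\xi)^2(\zeta+\xi+3a)^2+\zeta\xi(\zeta+\xi)(\zeta+\xi+6a)}&\text{if }\theta\le0.
\end{cases}
\]
The two expressions agree at $\theta=0$. Finally, set
\begin{equation}\label{eq:Phi}
\phi(x)=\int_0^\infty\!\varrho(\zeta)e^{-xs(\zeta)}\dd s(\zeta),\qquad
\Phi(x,y)=\frac{80}3\iint_{(0,\infty)^2}\!\cK(\zeta,\xi)\varrho(\zeta)\varrho(\xi)e^{-xs(\zeta)-ys(\xi)}\dd s(\zeta)\dd s(\xi).
\end{equation}
These two functions depend on $\nu$ through $\theta$.

\begin{theorem}[Uniform asymptotics of $z_{p,q}$]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] Uniformly for $\nu$ in a neighborhood of $\nu_c$ and for all $p,q\ge1$,
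\[
\hz_{p,0}=\phi(p)\big(1+O(a+p^{-1/3})\big),\qquad
\hz_{p,q}=\Phi(p,q)\big(1+O(a+(p\wedge q)^{-1/3})\big).
\]
\item[(ii)] Uniformly for $\nu$ in a compact subset of $(1,\infty)\setminus\{\nu_c\}$ and for all $p,q\ge1$, formula \eqref{eq:CT} holds with relative error $O((p\wedge q)^{-1/2})$. Also, $\hz_{p,0}=b_0(\nu)p^{-5/2}(1+O(p^{-1/2}))$ with $b_0$ positive and continuous.
\end{enumerate}
\end{theorem}

The theorem gives an equivalent of $z_{p,q}$ whenever $p,q\to\infty$ and $\nu$ converges in $(1,\infty)$, with no relation between the three speeds. For comparable $p$ and $q$, part (i) splits into five regimes. Let $\Ai_*$ be the Airy function continued to the left by its tangent line:
\[
\Ai_*(w)=\Ai(w)\quad(w\ge0),\qquad \Ai_*(w)=\Ai(0)+\Ai'(0)\,w\quad(w\le0).
\]

\begin{corollary}[The five regimes]\label{cor:regimes}
Let $\nu\to\nu_c$, $N\to\infty$, $p/N\to x$ and $q/N\to y$, where $x,y\in(0,\infty)$. Then $\hz_{p,q}\sim\mathcal N\,\Psi(x,y)$, with $\mathcal N$ and $\Psi$ as follows.
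\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|l|l|l|}\hline
&\text{regime}&\mathcal N&\Psi(x,y)\\\hline
\mathrm{I}&N^{2/3}\theta\to+\infty&\theta^{-2}N^{-5}&\frac9{5\pi}(xy)^{-5/2}\\
\mathrm{II}&N^{2/3}\theta\to\kappa_1\in\mathbb R&N^{-11/3}&\frac{80}3e^{(\kappa_1)_+^{3/2}(x+y)/6}\int_0^\infty g(x+\ell)g(y+\ell)\dd\ell\\
\mathrm{III}&N^{2/3}\theta\to-\infty,\ N^{1/3}\theta\to0&\theta^2N^{-7/3}&\frac{80}3\int_0^\infty g(x+\ell)g(y+\ell)\dd\ell\\
\mathrm{IV}&N^{1/3}\theta\to-\kappa_2\in(-\infty,0)&\theta^2N^{-7/3}&\Phi(x,y)\text{ at }\theta=-\kappa_2,\text{ with }\varrho_2\text{ for }\varrho\\
\mathrm{V}&N^{1/3}\theta\to-\infty&|\theta|^{3/2}N^{-5/2}&\frac{27\sqrt3}{160\sqrt\pi}(x+y)^{-5/2}\\\hline
\end{array}
\]
Here $g(x)=\frac3{320}(\frac x4)^{-7/3}\Ai_*\big(\kappa_1(\frac x4)^{2/3}\big)$ in regime II, and $g(x)=\frac3{320}|\Ai'(0)|(\frac x4)^{-5/3}$ in regime III.
\end{corollary}

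\begin{remark}
Regimes II and IV are the two critical windows. The function $\Ai_*$ is $C^2$ but not $C^3$, in keeping with a transition of third order. At $\theta=0$, the constants in Theorem~\ref{thm:main} agree with the values $a_0=\frac1{10}(\frac32)^{7/3}$ and $b=-\frac{27}{20}(\frac32)^{2/3}$ of \cite{CT20}. The constant of regime V agrees with the behavior as $\nu\uparrow\nu_c$ of the explicit $b(\nu)$ of \cite{CT23}.
\end{remark}

\paragraph{Local limits.}
The ball of radius $R$ of a triangulation consists of the faces incident to a vertex at distance less than $R$ from $\rho$, together with their spins and those of their boundary edges. Local convergence means convergence in law of every ball. By \cite[Theorem~4]{CT23}, for fixed $\nu$ and comparable $p,q\to\infty$, the measure $\PP^\nu_{p,q}$ converges locally to a law $\PP^\nu_\infty$. This limit is one-ended if $\nu\le\nu_c$. If $\nu>\nu_c$, it is made of two one-ended pieces, one along each boundary arc, joined by a finite bottleneck \cite[Section~7.3]{CT23}. We show that $\nu$ may vary.

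\begin{theorem}[Uniform local convergence]\label{thm:local}
If $\nu\to\nu_*\in(1,\infty)$ and $p,q\to\infty$ at arbitrary speeds, then $\PP^\nu_{p,q}\to\PP^{\nu_*}_\infty$ locally. In particular, $\nu\mapsto\PP^\nu_\infty$ is weakly continuous on $(1,\infty)$, including at $\nu_c$.
\end{theorem}

\paragraph{Peeling process and perimeter processes.}
The windows are visible in the main interface. We explore it with the peeling process with target $\rho^\dagger$ of \cite[Section~8]{CT23}, recalled in Section~\ref{sec:peeling}. Let $(P_n,Q_n)$ be the boundary lengths of the unexplored map after $n$ steps, and let $T_m=\inf\{n\ge0:P_n\wedge Q_n\le m\}$. Put
\[
\mu=\frac1{4\sqrt7},\qquad \mu'=\frac1{8(1+\sqrt7)}.
\]
For $\kappa_2\in(0,\infty)$ and $\alpha\ge0$, let $\psi(\alpha)\ge0$ be the solution of $\psi+(12/\kappa_2^3)^{1/2}\psi^{3/2}=\alpha$. It is the Laplace exponent of the first passage subordinator of a spectrally negative $\frac32$-stable process with unit drift \cite[Theorem~VII.1]{Ber96}. We set $\psi=0$ if $\kappa_2=0$, and $\psi(\alpha)=\alpha$ if $\kappa_2=\infty$. With two independent subordinators $\mathsf S,\mathsf S'$ of exponent $\psi$, define
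\begin{equation}\label{eq:levy}
\mathcal X_t=\mu t-\mathsf S_{(\mu-\mu')t},\qquad \mathcal Y_t=\mu t-\mathsf S'_{(\mu+\mu')t}.
\end{equation}

\begin{theorem}[Scaling limits of $T_m$]\label{thm:T}
Fix $m\ge0$. Let $\nu\to\nu_c$, $p\to\infty$ and $q/p\to\lambda\in(0,\infty)$, in one of the regimes of Corollary~\ref{cor:regimes} with $N=p$. The following limits hold in distribution under $\PP^\nu_{p,q}$.
\begin{itemize}
\item Regime I: $\mu\tau T_m$ converges to an exponential variable of mean $1$.
\item Regimes II and III: $\mu T_m/p$ converges to a variable with density proportional to $g(1+\ell)g(\lambda+\ell)$ on $\ell>0$.
\item Regime IV: $T_m/p$ converges to a finite variable $\mathcal T$. With $I_t=\inf_{t'\le t}(1+\mathcal X_{t'})\wedge(\lambda+\mathcal Y_{t'})$,
\[
\PP(\mathcal T>t)=\EE\big[\Psi(1+\mathcal X_t,\lambda+\mathcal Y_t);\ I_t>0\big]\big/\Psi(1,\lambda).
\]
\item Regime V: $T_m/q$ converges to the constant $8(1+\sqrt7)$.
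\end{itemize}
\end{theorem}

The case $\nu=\nu_c$ is \cite[Theorem~7]{CT23}. In regimes II and III the rescaled perimeters grow linearly until a single final jump, as they do at $\nu_c$. In the second window they make macroscopic jumps before $T_m$ (Remark~\ref{rem:process}). This window also accounts for the discontinuity of the order parameter of \cite{CT23}, which equals $2\mu$ at $\nu_c$ and $0$ below. Indeed, $\mathcal X+\mathcal Y$ has drift coefficient $2\mu$ but mean zero.

Two limitations should be noted. Like \cite[Theorem~7]{CT23}, Theorem~\ref{thm:T} concerns comparable $p,q$ and the exploration time, not the number of edges of the interface. Also, we claim no uniformity as $\nu\to1$ or $\nu\to\infty$.

\paragraph{Method and related work.}
The proof of \eqref{eq:CT} in \cite{CT23}, generalized in \cite{Che22}, expands the generating function at its singularity, and that expansion is not uniform near $\nu_c$. We work instead with the jump of the generating function across its two branch cuts. This jump factorizes exactly and is positive near the singularity, so no cancellation has to be controlled.

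The factorization comes from a closed form of the generating function. It was suggested by Eynard's formula for mixed non-simple boundaries \cite[Chapter~8]{Eyn16} and by Voiculescu's two-variable $R$-transform \cite{Voi13}, but our proof uses neither.

In the physics literature, continuum disk amplitudes with monochromatic boundary were computed off criticality by Goulian \cite{Gou91} (see also \cite{BJT97}), and for the $O(n)$ model by Kostov \cite{Kos06}. They predict the scale $p^{-2/3}$ and the crossover between the exponents $7/3$ and $5/3$. The second window lies outside that continuum limit, and we have not seen it predicted. Airy functions arising from coalescing critical points are familiar in map enumeration from \cite{BFSS01}.

The proof of Theorem~\ref{thm:local} follows the scheme of Angel and Schramm \cite{AS03}, and borrows from \cite{AMS21} the idea of an induction on boundary words. The change of measure \eqref{eq:doob} and the idea of Lemma~\ref{lem:kill} come from \cite{CT20,CT23}.

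\paragraph{Outline.}
Sections~\ref{sec:param}--\ref{sec:coeff} are enumerative. They give the closed form, locate its singularities, expand its jumps, and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:regimes}. Sections~\ref{sec:peeling}--\ref{sec:scaling} are probabilistic and prove Theorems~\ref{thm:local} and~\ref{thm:T}. The letters $c,C$ denote positive constants that may change from line to line.

\section{Rational parametrizations of the generating functions}\label{sec:param}

Let $Z(u,v)=\sum_{p,q\ge0}z_{p,q}u^pv^q$ and $Z_q(u)=\sum_{p\ge0}z_{p,q}u^p$. Note that $z_{p,q}=z_{q,p}$, and that $z_w$ is invariant under cyclic shifts of $w$.

\subsection{Parametrization of $Z_0$ on the critical line}

We quote the following from \cite[Sections 2.1, 2.3 and 2.4]{CT23}, in lighter notation. Define $S$ by $\nu^2-2\nu=2S^3-3S^2$ with $S\in(1,3]$ if $\nu\le\nu_c$, and by $\nu^2-2\nu=3S^2$ with $S\ge3$ if $\nu\ge\nu_c$. Put $c_\nu=1/(\nu^2-1)$, $r=(\nu-S)(\nu+S-2)/(2S)$, and
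\[
U(H)=(8S^2+4r-8)H-4S(S+1)H^2+4SH^3-H^4,\qquad V(H)=\frac{2r}H+2(\nu-S)+2SH-H^2.
\]
Then, for $H$ near $0$,
\begin{equation}\label{eq:param}
t_c^2=\frac{c_\nu^3}{32}\,rU'(0),\qquad t_cu=\frac{c_\nu^2}{16}\,U(H),\qquad t_c\frac{Z_0(u)}u=\frac{c_\nu}4\,V(H).
\end{equation}
Moreover, $u=u_c$ corresponds to the smallest positive zero $H_c$ of $U'$, and $Z(u,v)$ converges absolutely for $|u|,|v|\le u_c$.

Write $H_c=2-\epsilon$ and $U(H_c)-U(H_c-h)=h^4+Ah^3+Bh^2$. Factoring $U'$ gives the following values. The last line comes from expanding the definition of $S$ at $\nu_c$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}\hline
&\nu\le\nu_c\quad(0\le\epsilon<2)&\nu\ge\nu_c\quad(0\le\epsilon<1)\\\hline
r&(S-1)^2&S+1\\
U'(H)/4&(S-1-H)(H^2-(2S+1)H+3S+1)&(2S-1-H)(H^2-rH+r)\\
S&3-\epsilon&3+\epsilon^2/(1-\epsilon)\\
A&4&4/(1-\epsilon)\\
B&2\epsilon(4-\epsilon)&2\epsilon(2-\epsilon)(3-2\epsilon+\epsilon^2)/(1-\epsilon)^2\\
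\epsilon&\frac32a+O(a^2)&a+O(a^2)\\\hline
\end{array}
\]
On both sides, $A=4+O(a)$ and $B=12a+O(a^2)$. At $\nu_c$ we have $S=3$, $r=4$, $U'(0)=80$ and $U(H_c)=48$.

\subsection{A closed form for $Z(u,v)$}

Removing a boundary edge and the adjacent triangle gives Tutte's equations (see \cite[Section~2]{CT20} for Dobrushin words). For every word $w$,
\begin{equation}\label{eq:tutte}
\begin{gathered}
z_{+w}=\nu N_+(w)+N_-(w),\qquad z_{-w}=N_+(w)+\nu N_-(w),\\
N_*(w)=t_cz_{**w}+t_c\sum_{w=w_1w_2}z_{*w_1}z_{*w_2}+\mathbf 1_{w=*}.
\end{gathered}
\end{equation}
Here $*$ is the spin on the other side of the edge. The three terms correspond to a third vertex in the interior, a third vertex on the boundary, and the map with a single edge. Hence
\begin{equation}\label{eq:flip}
\nu z_{+w}-z_{-w}=(\nu^2-1)N_+(w).
\end{equation}
Define $E(H,K)=2H^2+HK^2-2SHK+rK$, and the symmetric polynomial
\begin{equation}\label{eq:D}
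\begin{gathered}
D(H,K)=\Pi(H+K)+(r-HK)\,M(H,K),\\
\Pi(\sigma)=(2S-2-\sigma)\big((\sigma-S-1)^2+(S-3)(r-S-1)\big),\\
M(H,K)=(S-3)(H+K)-2S^2+8S-2-\tfrac12HK.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:closed}
If $H$ and $K$ parametrize $u$ and $v$ as in \eqref{eq:param}, then
\begin{gather}
Z(u,v)=Z_0(u)+Z_0(v)-\frac{uv}{c_\nu}\,f(H,K),\qquad\text{where}\quad f(H,K)=\frac{8(r-HK)}{HK\,D(H,K)},\label{eq:closed}\\
\mathcal R(u,v):=c_\nu(u-\nu v)+t_cv\Big(\frac{Z_0(u)}u+Z_1(v)\Big)=\frac{c_\nu^3}{32t_c}\cdot\frac{E(H,K)D(H,K)}H.\label{eq:R}
\end{gather}
\end{proposition}

\begin{proof}
We use two identities, both checked by expanding in powers of $H$:
\begin{gather}
U(H)+V(H)^2-4\nu V(H)+4V(K)=4V(K)-4V(r/H)=\frac{4(r-HK)E(H,K)}{H^2K},\label{eq:id1}\\
U(H)+\tfrac14U(K)V(H)+K\chi_0(K)=\frac{E(H,K)D(H,K)}{2H},\label{eq:id2}
\end{gather}
where $\chi_0$ is a polynomial in $K$ alone.

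Put $\mathsf x=Z_0(u)/u$ and $\mathsf y=Z_0(v)/v$, and define the symmetric function $F$ by $Z=Z_0(u)+Z_0(v)-uvF$. Summing \eqref{eq:flip} over $w=+^p-^q$ with weight $u^pv^q$ gives
\[
\nu(\mathsf x-vF)-(\mathsf y-uF)=(\nu^2-1)\big(t_c\mathsf x^2-t_cv(\mathsf x+Z_1(v))F+u\big).
\]
That is, $\mathcal R\,F=u+t_c\mathsf x^2-c_\nu\nu\mathsf x+c_\nu\mathsf y$. By \eqref{eq:param}, the right-hand side is $c_\nu^2/(16t_c)$ times the quantity \eqref{eq:id1}. By \eqref{eq:id2}, $\mathcal R=\frac{c_\nu^3}{32t_c}(ED/H+K\chi(K))$ for some function $\chi$ analytic at $0$. Therefore
\[
\frac{8(r-HK)}{c_\nu HK\,F}=D(H,K)+\frac{HK\chi(K)}{E(H,K)}.
\]
Since $F$ and $D$ are symmetric, $\chi(K)E(K,H)=\chi(H)E(H,K)$. At $H=0$ this reads $2K\chi(K)=r\chi(0)$. So $\chi(0)=0$, and then $\chi=0$.
\end{proof}

\section{Dominant singularity structure of $Z(u,v)$}\label{sec:sing}

\subsection{The conformal bijection onto the slit plane}

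For $\zeta>0$, let
\[
\varpi(\zeta)=\frac{\zeta(\zeta^2+A\zeta+B)}{2\zeta+A},\qquad
\beta(\zeta)=\sqrt{\varpi(\zeta)-\zeta^2/4},\qquad
\Sigma(\zeta)=\frac{\zeta(\zeta+A)}{(2\zeta+A)^2}\,(\zeta^2+A\zeta+B)^2.
\]
Note that $\varpi\ge\zeta^2/2$, that $\Sigma$ is increasing, and that $\Sigma\ge\zeta^3$. Let $\Omega=\{h:\Re h>0,\ |h|^2<\varpi(2\Re h)\}$.

\begin{lemma}\label{lem:conformal}
The map $H\mapsto u$ is a conformal bijection from $H_c-\Omega$ onto $\mathbb C\setminus[u_c,\infty)$. The two sides $u\pm i0$ of the cut are parametrized by
\[
H_\pm(\zeta)=H_c-\zeta/2\pm i\beta(\zeta),\qquad u=u_ce^{\hat s(\zeta)},\qquad \hat s(\zeta)=\log\big(1+\Sigma(\zeta)/U(H_c)\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal P(h)=h^4+Ah^3+Bh^2$ and $\zeta=2\Re h$. Then $\Im\mathcal P(h)=(2\zeta+A)(\varpi(\zeta)-|h|^2)\Im h$. On $\partial\Omega$, reducing $\mathcal P$ modulo $h^2-\zeta h+\varpi$ gives $\mathcal P(h)=-\Sigma(\zeta)$. Thus $\mathcal P$ is a proper map from $\Omega$ to $\mathbb C\setminus(-\infty,0]$, and it preserves the sign of the imaginary part. A positive number has a single preimage, which is simple. So the degree is one.
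\end{proof}

\subsection{Zeros of the denominator}

For $h,k\in\overline\Omega$ we write $H=H_c-h$, $K=H_c-k$, $\zeta=2\Re h$ and $\xi=2\Re k$. For small $a,\zeta,\xi$, the notation $F_1\approx F_2$ means
\[
F_1=F_2\cdot\big(1+O(a+\zeta+\xi)\big).
\]
For example $\varpi(\zeta)\approx\zeta(\zeta+3a)$, and hence $|h|=O(a+\zeta)$.

When $\nu\le\nu_c$, we have $r-HK=H_c(h+k)-hk$, and \eqref{eq:D} becomes
\begin{equation}\label{eq:Dhigh}
D=(h+k)D_1-hk\,M,\qquad D_1=(h+k+\epsilon)^2+S\epsilon^2+H_cM.
\end{equation}
The values at $h=k=0$ are $M^0=4-H_c^2/2$ and $D_1^0=\frac12(H_c^3-4H_c^2+16)>0$. For $\nu<\nu_c$ we have $B/A=(4-H_c^2)/2$, so that
\[
\gamma:=\frac AB-\frac{M^0}{D^0_1}=\frac{H_c^2(4+2H_c-H_c^2)}{2(4-H_c^2)D_1^0}>0.
\]

\begin{lemma}\label{lem:Dlocal}
Let $h,k\in\overline\Omega$ be small.
\begin{enumerate}
\item[(i)] For $\nu\ge\nu_c$ close to $\nu_c$, we have $D\approx2(r-HK)\approx4(h+k+2\epsilon)$.
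\item[(ii)] For $\nu\le\nu_c$ close to $\nu_c$, we have $D\approx2(r-HK)\approx4(h+k)$.
\item[(iii)] For $\nu$ in a compact subset of $(1,\nu_c)$, we have $|hk|+|h+k|\le C|D|$. If $h,k\in\partial\Omega\setminus\{0\}$, then
\[
D=D_1^0\,hk\,\big(\gamma+i\Im(h^{-1}+k^{-1})\big)\big(1+O(\sqrt{\zeta+\xi})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega=a+\zeta+\xi$. Then $r-HK=2(h+k+2\epsilon)+O(\omega^2)$, $\Pi(H+K)=O(\omega^3)$ and $M=2+O(\omega)$. The claim follows because $\Re(h+k+2\epsilon)\ge c\,\omega$.

For (ii) and (iii) we may assume $hk\ne0$. We have $\Re h^{-1}\ge\zeta/(2\varpi(\zeta))$, with equality on $\partial\Omega$. In case (ii) this gives $|hk/(h+k)|=O(a+\zeta)$, and we conclude by \eqref{eq:Dhigh} and $D_1\approx4$.

In case (iii), write $D=D_1hk\,(h^{-1}+k^{-1}-M/D_1)$. We have $\zeta/(2\varpi)=A/(2B)+O(\zeta)$ and $|h|=O(\sqrt\zeta)$. This gives the formula on $\partial\Omega$. It also shows that the last factor has real part at least $\gamma/2$. Hence $|hk|\le C|D|$, and then $|h+k|\le C|D|$ by \eqref{eq:Dhigh}.
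\end{proof}

Let $\Delta_\eta=\{|u|<e^\eta u_c\}\setminus[u_c,\infty)$. In its closure, the two sides of the cut are kept distinct.

\begin{proposition}\label{prop:holo}
Let $\nu_*>1$, and let $\eta>0$ be small enough. For $|\nu-\nu_*|\le\eta$, the function $uvf$ is bounded and holomorphic on $\Delta_\eta^2$. It is continuous on the closure, except possibly at $(u_c,u_c)$. Moreover $|D|\ge c$, uniformly in $\nu$, on the part of the closure where $|u|\vee|v|=e^\eta u_c$.
\end{proposition}

\begin{proof}
Suppose first that $D(H,K)=0$ with $|u|,|v|\le u_c$. The series $Z$ is continuous on the closed bidisk, and $U(H)/H$ and $U(K)/K$ do not vanish by Lemma~\ref{lem:conformal}. Multiplying \eqref{eq:closed} by $D$, we obtain $HK=r$. Hence $\Pi(H+K)=0$.

Since $(S-3)(r-S-1)\ge0$, the roots of $\Pi$ have real part $2S-2$ or $S+1$. Both numbers are at least $2H_c$, and they are strictly larger if $\nu>\nu_c$. On the other hand, $\Re H<H_c$ unless $H=H_c$. So $H=K=H_c$ and $\nu\le\nu_c$.

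Now suppose that, along a sequence $\eta\to0$, there were zeros of $D$ in the closure of $\Delta_\eta^2$ with $(h,k)\ne(0,0)$ and $|\nu-\nu_*|\le\eta$. All coefficients are continuous in $\nu$. By compactness and the first part, $(h,k)\to(0,0)$ and $\nu_*\le\nu_c$. This contradicts Lemma~\ref{lem:Dlocal}. The same lemma bounds $(r-HK)/D$ near $(H_c,H_c)$. The last assertion follows by compactness.
\end{proof}

\section{Expansions of the jumps of $Z(u,v)$ at its dominant singularity}\label{sec:jumps}

Write $H_\pm=H_\pm(\zeta)$, $K_\pm=H_\pm(\xi)$, $\sigma=H_++H_-$ and $\sigma'=K_++K_-$. Square brackets denote divided differences, read as derivatives when the two points coincide. The relation $U[H_+,H_-]=0$ is equivalent to
\begin{equation}\label{eq:prod}
2(2S-\sigma)H_+H_-=U(\sigma)/\sigma.
\end{equation}
Since $V[H_+,H_-]=2S-\sigma-2r/(H_+H_-)$, it follows that
\begin{equation}\label{eq:G}
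G:=2H_+H_-\,V[H_+,H_-]=\frac{U(\sigma)}\sigma-4r=(2S-2-\sigma)\big((\sigma-S-1)^2-(S+1)(S-3)\big).
\end{equation}
In terms of $\zeta=2H_c-\sigma$,
\[
G(\zeta)=\zeta(\zeta^2+2\epsilon\zeta+4\epsilon)\quad(\nu\le\nu_c),\qquad
G(\zeta)=\zeta\Big(\zeta+\frac{2\epsilon}{1-\epsilon}\Big)\Big(\zeta+\frac{2\epsilon(2-\epsilon)}{1-\epsilon}\Big)\quad(\nu\ge\nu_c).
\]
Let $\cD=|D(H_+,K_+)D(H_+,K_-)|^2$, the product of the four values $D(H_\pm,K_\pm)$. The double jump of $f$ is
\[
\square f=f(H_+,K_+)-f(H_+,K_-)-f(H_-,K_+)+f(H_-,K_-).
\]
The next lemma is the source of uniformity in Theorem~\ref{thm:main}.

\begin{lemma}[Factorization of the jumps]\label{lem:factor}
On each of the ranges $\nu\le\nu_c$ and $\nu\ge\nu_c$,
\[
f(H_+,K)-f(H_-,K)=\frac{2i\beta(\zeta)G(\zeta)\,L'}{K\,D(H_+,K)D(H_-,K)},\qquad
\square f=4\beta(\zeta)G(\zeta)\,\beta(\xi)G(\xi)\,\frac L{\cD},
\]
where $L'(\sigma,K,S)$ and $L(\sigma,\sigma',S)$ are rational functions without poles for $\zeta,\xi\ge0$ and $K\in\mathbb C$. Moreover $L\approx8(\zeta+\xi+4\epsilon)$, and $L>0$ at $\zeta=\xi=0$ for every $\nu<\nu_c$.
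\end{lemma}

\begin{proof}
On each range, $r$ is a polynomial in $S$. For complex $\sigma\ne2S$, define $H_\pm$ by their sum $\sigma$ and by \eqref{eq:prod}. The expression
\[
H_+H_-\,K\,D(H_+,K)D(H_-,K)\;f(\,\cdot\,,K)[H_+,H_-]
\]
is a polynomial that is symmetric in $H_+$ and $H_-$. After multiplication by a power of $2S-\sigma$, it is therefore a polynomial in $(\sigma,K,S)$.

For $S\ne3$ close to $3$, the cubic $G$ has three simple roots $\sigma$, all close to $4$. At each root, both $U[H_+,H_-]$ and $V[H_+,H_-]$ vanish. Now $f$ is the quotient of the left-hand sides of \eqref{eq:id1} and \eqref{eq:id2}, so it depends on $H$ only through $U(H)$ and $V(H)$. Hence $f(\,\cdot\,,K)[H_+,H_-]=0$ at these roots, for all but finitely many $K$.

The leading coefficient of $G$ in $\sigma$ is $-1$, so we may divide our polynomial by $G$. The remainder vanishes for an interval of values of $S$, hence identically. This gives the first formula. The same argument applies in each variable to the double divided difference, and gives the second. The denominators of $L'$ and $L$ are products of $2S-\sigma$, $2S-\sigma'$, $H_+H_-$ and $K_+K_-$, which are positive for $\zeta,\xi\ge0$.

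By symmetry, the Taylor expansion of $L$ at $(4,4,3)$ starts with $L_0+L_1(8-\sigma-\sigma')+L_2(S-3)$. Here $8-\sigma-\sigma'=\zeta+\xi+4\epsilon$, and only $L_2$ can depend on the range. For $\nu\ge\nu_c$ we have $S-3=O(\epsilon^2)$. It remains to show that $L_0=0$ and $L_1=8$, and that $L_2=0$ for $\nu\le\nu_c$. We let $\xi=\zeta\to0$.

\emph{Critical temperature.} At $\nu_c$, \eqref{eq:D} gives
\[
\frac1f=1-\frac{h^3+k^3}8+\frac{h^3k^3}{16(4-HK)},\qquad\text{so}\qquad
f=1+\frac{h^3+k^3}8-\frac{h^3k^3}{32(h+k)}+O(\zeta^6).
\]
As $h,k\sim\zeta e^{\pm i\pi/3}$, we get $\square f\sim3\zeta^5/64$. Also $4\beta^2G^2\sim3\zeta^8$, and $\cD\sim1024\zeta^4$ by Lemma~\ref{lem:Dlocal}. Thus $L\sim16\zeta$, which means $L_0=0$ and $L_1=8$.

\emph{High temperatures.} Fix $\nu<\nu_c$. By \eqref{eq:Dhigh}, $f=\frac8{HK}\cdot\frac{H_c-e}{D_1-Me}$ with $e=hk/(h+k)$. We have $e\to0$ for $k=h$, and $e\to\delta:=B/A$ for $k=\bar h$. Since $D_1^0-H_cM^0=(4-\epsilon)\epsilon^2$,
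\[
\square f\to\frac{16\delta(4-\epsilon)\epsilon^2}{H_c^2D_1^0(D_1^0-M^0\delta)},\qquad
4\beta^2G^2\sim64\epsilon^2\varpi\zeta^2,\qquad
\cD\sim4\varpi\zeta^2(D_1^0)^2(D_1^0-M^0\delta)^2.
\]
Hence $L\to(4-\epsilon)\delta D_1^0(D_1^0-M^0\delta)/H_c^2$. This is positive because $\gamma>0$. It equals $32\epsilon+O(\epsilon^2)$ as $\epsilon\to0$, so $L_2=0$.
\end{proof}

The jump of $Z_0$ divided by $2\pi i$, and the double jump of $Z$ divided by $(2\pi i)^2$, are respectively
\[
W_1(\zeta)=\frac{U(H_+)\,\beta(\zeta)G(\zeta)}{4\pi rU'(0)|H_+|^2},\qquad
W_2(\zeta,\xi)=\frac{U(H_+)U(K_+)}{8\pi^2rU'(0)}\;\beta(\zeta)G(\zeta)\,\beta(\xi)G(\xi)\,\frac L\cD.
\]
This follows from \eqref{eq:param}, \eqref{eq:closed}, \eqref{eq:G} and Lemma~\ref{lem:factor}.

\begin{proposition}[Expansions of the jumps]\label{prop:W}\leavevmode
\begin{enumerate}
\item[(i)] Near $\nu_c$, we have $\hat s\approx s$, $\hat s'\approx s'$, $W_1\approx\varrho$ and $W_2(\zeta,\xi)\approx\frac{80}3\cK(\zeta,\xi)\varrho(\zeta)\varrho(\xi)$.
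\item[(ii)] For $\nu$ in a compact subset of $(1,\infty)\setminus\{\nu_c\}$, we have $\hat s'=C_1+O(\zeta)$, $W_1=(C_2+O(\zeta))\zeta^{3/2}$ and
\[
W_2=\big(C_3+O(\sqrt{\zeta+\xi})\big)(\zeta\xi)^{3/2}\times
\begin{cases}1&\text{if }\nu>\nu_c,\\
\big((\zeta-\xi)^2+C_4\,\zeta\xi(\zeta+\xi)\big)^{-1}&\text{if }\nu<\nu_c.\end{cases}
\]
The $C_i$ are continuous functions of $\nu$, and $C_1,C_2,C_4$ are positive.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The explicit formulas give
\begin{gather*}
\Sigma\approx4\zeta(\zeta+3a)^2,\qquad \frac{\Sigma'}\Sigma\approx\frac1\zeta+\frac2{\zeta+3a},\qquad \varpi'\approx2\zeta+3a,\\
\beta\approx\tfrac12\sqrt{3\zeta(\zeta+4a)},\qquad G\approx\zeta\big((\zeta+2a)(\zeta+4a)+2\theta_-\big).
\end{gather*}
The first three claims follow, as does $\beta G\approx\frac{320\pi}3\varrho$. The first fraction in $W_2$ is $\approx9/(10\pi^2)$. So it suffices to show that $L/\cD\approx\cK/384$.

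We use the following resultant. If $h_\pm$ have sum $\zeta_1$ and product $\varpi_1$, and $k_\pm$ have sum $\zeta_2$ and product $\varpi_2$, then
\begin{equation}\label{eq:res}
\prod_{\pm,\pm}(h_\pm+k_\pm)=(\varpi_1-\varpi_2)^2+(\zeta_1+\zeta_2)(\zeta_1\varpi_2+\zeta_2\varpi_1).
\end{equation}
Let $\nu\le\nu_c$. The estimate of $\varpi'$ gives $\varpi(\zeta)-\varpi(\xi)\approx(\zeta-\xi)(\zeta+\xi+3a)$. By Lemma~\ref{lem:Dlocal}(ii) and \eqref{eq:res}, $\cD/256$ is $\approx$ the denominator of $\cK$. Also $L\approx8(\zeta+\xi+6a)$, and the claim follows.

Let $\nu\ge\nu_c$. Each factor $h+k+2\epsilon$ has modulus of order $a+\zeta+\xi$. So we may replace $h+\epsilon$ by $a+\zeta/2\pm\frac i2\sqrt{3\zeta(\zeta+4a)}$, and likewise $k+\epsilon$. These two numbers have sum $\zeta_1=\zeta+2a$ and product $\zeta_1^2-3a^2$. Moreover $\zeta_1^3-3a^2\zeta_1=12s(\zeta)+2a^3$. Now \eqref{eq:res} gives $\cD/256\approx12(\zeta+\xi+4a)(s(\zeta)+s(\xi)+\tau)$, while $L\approx8(\zeta+\xi+4a)$.

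(ii) Here $B$ and $G'(0)$ are bounded below, which gives the claims on $\hat s'$ and $W_1$. If $\nu>\nu_c$, then $\cD\ne0$ at the origin by the proof of Proposition~\ref{prop:holo}, and the claim on $W_2$ follows.

Let $\nu<\nu_c$, and put $\delta=B/A$. For $h\in\partial\Omega$, the quantity $j(\zeta)=(\Im h^{-1})^2=1/\varpi-\zeta^2/(4\varpi^2)$ is $1/(\delta\zeta)$ plus a function analytic at $0$. By Lemma~\ref{lem:Dlocal}(iii), $\cD/(D_1^0)^4$ equals, up to a factor $1+O(\sqrt{\zeta+\xi})$,
\[
\varpi(\zeta)^2\varpi(\xi)^2\Big((j(\zeta)-j(\xi))^2+2\gamma^2(j(\zeta)+j(\xi))+\gamma^4\Big).
\]
Up to another such factor, this is $\delta^2\big((\zeta-\xi)^2+2\gamma^2\delta\,\zeta\xi(\zeta+\xi)\big)$.
\end{proof}

\section{Coefficient asymptotics --- proof of Theorem~\ref{thm:main}}\label{sec:coeff}

\subsection{Three lemmas on Laplace integrals}

\begin{lemma}\label{lem:lorentz}
Uniformly for $\Lambda$ in a compact subset of $(0,\infty)$ and for $x,\xi>0$,
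\begin{equation}\label{eq:inner}
\int_0^\infty\frac{\zeta^{3/2}e^{-x\zeta}\dd\zeta}{(\zeta-\xi)^2+\Lambda\zeta\xi(\zeta+\xi)}=\frac{\pi e^{-x\xi}}{\sqrt{2\Lambda}}+O(\xi^{1/2}+x^{-1/2}).
\end{equation}
Consequently, for $x,y>0$,
\[
\iint_{(0,\infty)^2}\frac{(\zeta\xi)^{3/2}e^{-x\zeta-y\xi}\dd\zeta\dd\xi}{(\zeta-\xi)^2+\Lambda\zeta\xi(\zeta+\xi)}=\frac{\pi\,\Gamma(5/2)}{\sqrt{2\Lambda}}\,(x+y)^{-5/2}\big(1+O((x\wedge y)^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
Where $|\zeta-\xi|>\xi/2$ we have $|\zeta-\xi|\ge\zeta/3$, so this region contributes $O(x^{-1/2})$. Elsewhere, put $\zeta=\xi(1+w)$. The integral becomes
\[
\xi^{1/2}\int_{-1/2}^{1/2}\frac{R(w)\dd w}{w^2+2\Lambda\xi},\qquad
R(w)=\frac{(1+w)^{3/2}e^{-x\xi(1+w)}}{1+\vartheta(3w+w^2)},\qquad \vartheta=\frac{\Lambda\xi}{w^2+2\Lambda\xi}\le\frac12.
\]
As $\vartheta$ is even in $w$, we have $R(w)+R(-w)=2e^{-x\xi}+O(w^2)$. This proves \eqref{eq:inner}. For the second formula, assume $x\le y$ by symmetry, and integrate \eqref{eq:inner} against $\xi^{3/2}e^{-y\xi}$.
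\end{proof}

\begin{lemma}[Properties of $\phi$ and $\Phi$]\label{lem:Phi}\leavevmode
\begin{enumerate}
\item[(i)] The functions $\phi$ and $\Phi$ decrease in each variable. For $\lambda\ge1$, we have $\phi(x/\lambda)\le\lambda^7\phi(x)$ and $\Phi(x/\lambda,y/\lambda)\le\lambda^{14}\Phi(x,y)$.
\item[(ii)] If $\theta_-^3(x\wedge y)\le\Lambda$, then $\Phi(x,y)\le C_\Lambda\,(x\wedge y)\,\phi(x)\phi(y)$. In particular, $\Phi$ is finite.
\item[(iii)] Let $w=a^2(x/4)^{2/3}$. Then, the two terms coming from $\varrho_1$ and $\varrho_2$ respectively,
\[
\phi(x)=\tfrac3{320}\,e^{a^3x/6}\Big((\tfrac x4)^{-7/3}\Ai(w)-\theta_-(\tfrac x4)^{-5/3}\big(\Ai'(w)+\sqrt w\Ai(w)\big)\Big).
\]
For $\theta\ge0$, we have $\phi(x)\le Cx^{-7/3}$ and $\Phi(x,y)=\frac{80}3\int_0^\infty\phi(x+\ell)\phi(y+\ell)e^{-\tau\ell}\dd\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substitute $(\lambda\zeta,\lambda\xi)$ for $(\zeta,\xi)$. Then use $s(\lambda\zeta)\ge\lambda s(\zeta)$, $s'(\lambda\zeta)\le\lambda^2s'(\zeta)$, $\varrho(\lambda\zeta)\le\lambda^4\varrho(\zeta)$ and $\cK(\lambda\zeta,\lambda\xi)\le\cK(\zeta,\xi)$.

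(ii) Let $x\le y$. If $\theta\ge0$, then $\cK\le1/s(\zeta)$. If $\theta<0$, then
\begin{equation}\label{eq:Kbound}
\cK\le\frac{96}{(\zeta\vee\xi)^3}\le\frac C{s(\zeta)}\quad\text{when }\zeta\vee\xi\ge a,\qquad
\int_0^a\cK(\zeta,\xi)\varrho(\zeta)\dd s(\zeta)\le C\varrho(a)\quad\text{when }\xi\le a.
\end{equation}
The first bound is immediate. For the second, use $\varrho(\zeta)\le\varrho(a)(\zeta/a)^{3/2}$, rescale by $a$, and apply \eqref{eq:inner} with $x=1$.

Since $\varrho$ increases, $\varrho(\zeta)\le e^{xs(\zeta)}x\phi(x)$ for all $\zeta$. For $\theta<0$ this gives $\varrho(a)\le C_\Lambda x\phi(x)$. Since $\varrho/\sqrt s$ also increases, splitting at $s=1/x$ gives $\int\varrho\,e^{-xs}\dd s/s\le(2e+1)x\phi(x)$. Thus $\int\cK(\cdot,\xi)\varrho\,e^{-xs}\dd s\le C_\Lambda x\phi(x)$ for every $\xi$. It remains to integrate in $\xi$.

(iii) By continuity, assume $a>0$. Put $\zeta=2a(\cosh\varphi-1)$. Then $s=a^3(\cosh3\varphi-1)/6$ and
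\[
\varrho_1=\tfrac{3\sqrt3}{320\pi}\,a^4(\sinh4\varphi-2\sinh2\varphi),\qquad
\varrho_2=\tfrac{3\sqrt3}{160\pi}\,a^2(\sinh2\varphi-2\sinh\varphi).
\]
An integration by parts gives $\int\sinh(j\varphi)e^{-xs}\dd s=\frac j{3x}e^X\mathrm K_{j/3}(X)$, where $X=a^3x/6=\frac23w^{3/2}$ and $\mathrm K$ is the modified Bessel function. The formula for $\phi$ follows from the classical identities
\[
\mathrm K_{4/3}(X)-\mathrm K_{2/3}(X)=\tfrac2{3X}\mathrm K_{1/3}(X),\qquad
\mathrm K_{1/3}(X)=\pi\sqrt{3/w}\,\Ai(w),\qquad \mathrm K_{2/3}(X)=-\pi\sqrt3\,\Ai'(w)/w.
\]
The function $e^X\Ai(w)$ is bounded, which gives the bound on $\phi$. For the formula for $\Phi$, write $\cK=\int_0^\infty e^{-\ell(s(\zeta)+s(\xi)+\tau)}\dd\ell$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $W\ge0$, let $s_0$ be positive and increasing, and suppose that
\[
I(x,y)=\iint_{(0,\infty)^2}We^{-xs_0(\zeta)-ys_0(\xi)}\dd\zeta\dd\xi
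\]
satisfies $I(x/4,y/4)\le CI(x,y)$. Let $\omega=\omega_0+(s_0(\zeta)+s_0(\xi))^\delta$, with $\omega_0\ge0$ and $\delta>0$. Suppose that $\widetilde W=(C_0+O(\omega))W$ and $\tilde s=(1+O(\omega))s_0\ge s_0/2$ on a square $(0,\zeta_1]^2$ with $s_0(\zeta_1)\ge c$. Then
\[
\iint_{(0,\zeta_1]^2}\widetilde We^{-x\tilde s(\zeta)-y\tilde s(\xi)}\dd\zeta\dd\xi=\big(C_0+O(\omega_0+(x\wedge y)^{-\delta})\big)I(x,y).
\]
The same holds for single integrals.
\end{lemma}

\begin{proof}
Extend $\widetilde W$ by zero, and put $X=xs_0(\zeta)+ys_0(\xi)$. The new integrand differs from $C_0We^{-X}$ by at most $C\omega(1+X)We^{-X/2}$. This also holds outside the square, where $\omega\ge c$. As $\omega\le\omega_0+(X/(x\wedge y))^\delta$, the difference is at most $C(\omega_0+(x\wedge y)^{-\delta})We^{-X/4}$. Now integrate.
\end{proof}

\subsection{Uniform asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
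By compactness, it suffices to treat $|\nu-\nu_*|\le\eta$ for a fixed $\nu_*$ and a small $\eta$. For $p,q\ge1$, $z_{p,q}$ is the coefficient of $u^pv^q$ in $-uvf/c_\nu$. By Proposition~\ref{prop:holo} and dominated convergence, Cauchy's formula may be written on $\partial\Delta_\eta\times\partial\Delta_\eta$. Each contour consists of a circle and the two sides of the cut.

Define $\zeta_1$ by $\hat s(\zeta_1)=\eta$, and let $J_p=\int_0^{\zeta_1}W_1e^{-p\hat s}\dd\hat s$. Since $W_1>0$, we have $J_p\ge ce^{-\eta p/2}$. The product of the two circles contributes $O(e^{-\eta(p+q)})$ to $\hz_{p,q}$. When $v$ is on the circle, the jump in $u$ is $O(W_1(\zeta))$, by the first formula of Lemma~\ref{lem:factor} and the bound $|D|\ge c$. So the two mixed parts contribute $O(e^{-\eta q}J_p+e^{-\eta p}J_q)$. Altogether,
\begin{equation}\label{eq:cauchy}
\hz_{p,q}=\iint_{(0,\zeta_1]^2}W_2\,e^{-p\hat s(\zeta)-q\hat s(\xi)}\dd\hat s(\zeta)\dd\hat s(\xi)+O\big(e^{-\eta(p\wedge q)/2}J_pJ_q\big).
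\end{equation}
In the same way, $\hz_{p,0}=J_p(1+O(e^{-\eta p/2}))$.

Let $\nu_*=\nu_c$. We have $\zeta\le(12s(\zeta))^{1/3}$. By Proposition~\ref{prop:W}(i) and Lemma~\ref{lem:Phi}(i), Lemma~\ref{lem:compare} applies with $s_0=s$, $\omega_0=a$ and $\delta=1/3$. It gives the stated estimates for $J_p$ and for the integral in \eqref{eq:cauchy}. Since $\cK\ge c$ on the square, we have $J_pJ_q\le C\Phi(p,q)$, so the last term of \eqref{eq:cauchy} is absorbed in the error. This proves (i).

Let $\nu_*\ne\nu_c$. Apply Lemma~\ref{lem:compare} to the densities of Proposition~\ref{prop:W}(ii), with $s_0=C_1\zeta$, $\omega_0=0$ and $\delta=1/2$. The hypothesis on $I$ follows by scaling, as in Lemma~\ref{lem:Phi}(i). This gives the estimate of $\hz_{p,0}$, and $J_pJ_q\le C(pq)^{-5/2}$. Using Lemma~\ref{lem:lorentz} when $\nu<\nu_c$, we find that $\hz_{p,q}$ is $C_5(\nu)+O((p\wedge q)^{-1/2})$ times $(pq)^{-5/2}$ or $(p+q)^{-5/2}$, according to the phase. Taking $p=q\to\infty$ at fixed $\nu$ identifies $C_5(\nu)$ with the constant in \eqref{eq:CT}.
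\end{proof}

\subsection{The five regimes}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
By Theorem~\ref{thm:main}, it suffices to estimate $\Phi(p,q)$. We may assume that $\theta$ has a constant sign.

\emph{Low temperatures.} Let $\theta\ge0$ and use Lemma~\ref{lem:Phi}(iii). Regime II follows by dominated convergence. In regime I we have $\tau N\to\infty$, so Lemma~\ref{lem:Phi}(i) gives $\Phi(p,q)\sim\frac{80}{3\tau}\phi(p)\phi(q)$. The asymptotics of $\Ai$ at $+\infty$ gives $\phi(p)\sim\frac3{20\sqrt\pi}\theta^{-1/4}p^{-5/2}$.

\emph{High temperatures.} Let $\theta<0$. For any $n>0$, rescaling $\zeta$ and $\xi$ by $n^{-1/3}$ shows that $\Phi(p,q)=n^{-1}\widetilde\Phi(p/n,q/n)$. Here $\widetilde\Phi$ is the integral \eqref{eq:Phi} with $a$ replaced by $\tilde a=n^{1/3}a$ everywhere, and with density $n^{-4/3}\varrho_1+\theta_-n^{-2/3}\varrho_2$.

In regimes II and III, take $n=N$, so that $\tilde a\to0$. By \eqref{eq:Kbound}, the square $(0,\tilde a]^2$ is negligible, and dominated convergence applies outside it. The limiting kernel is $1/(s(\zeta)+s(\xi))$ with $a=0$. We conclude as in Lemma~\ref{lem:Phi}(iii).

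In regime IV, take $n=(\kappa_2/\theta_-)^3\sim N$. Then $\tilde a=\kappa_2/3$ is constant, and the term in $\varrho_1$ is negligible.

In regime V, take $n=a^{-3}$, so that $\tilde a=1$ and $N/n\to\infty$. The region outside a small fixed square contributes $O(a^6e^{-cN/n})$ to $\widetilde\Phi$, which is negligible. Inside it, up to factors $1+O(a+\zeta+\xi)$, the function $s'$, the density and the kernel equal
\[
\frac34,\qquad \frac{9\sqrt3}{160\pi}\,a^3\zeta^{3/2},\qquad \frac8{(\zeta-\xi)^2+\frac23\zeta\xi(\zeta+\xi)}.
\]
Lemmas~\ref{lem:compare} and~\ref{lem:lorentz} give the result.
\end{proof}

\section{Peeling process and perimeter processes}\label{sec:peeling}

While $P_n,Q_n\ge1$, the boundary of the unexplored map has two junctions, one of which is $\rho^\dagger$. The peeling process reveals the triangle adjacent to the $-$ edge at the other junction. If this triangle cuts the unexplored map in two, the process continues in the part containing $\rho^\dagger$. If both parts contain $\rho^\dagger$, it continues in the part along the $+$ arc. If the unexplored map is a single edge, we set $P_{n+1}=Q_{n+1}=0$.

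Up to time $T_0$, the pair $(P_n,Q_n)$ is a Markov chain. Its transition probabilities from $(p,q)$ are the terms of the second equation in \eqref{eq:tutte}, with $w=+^p-^{q-1}$, divided by $z_{p,q}$. In one step, $P$ increases by at most $2$ and $Q$ by at most $1$. When the third vertex is not $\rho^\dagger$, the increments and their weights are as follows, with $k\ge0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccc|ccc|}\hline
&\multicolumn{3}{c|}{\text{triangle of spin }+}&\multicolumn{3}{c|}{\text{triangle of spin }-}\\\hline
\text{increment}&(2,-1)&(1-k,-1)&(1,-k-1)&(0,1)&(-k,0)&(0,-k)\\
\text{weight}&t_c&t_cz_{k+1,0}&t_cz_{1,k}&\nu t_c&\nu t_cz_{k,1}&\nu t_cz_{0,k+1}\\\hline
\end{array}
\]
Let $\pp(i,j)$ be $u_c^{-i-j}$ times the total weight of the increment $(i,j)$, and let $|\pp|$ be the total mass of $\pp$. Then
\begin{equation}\label{eq:doob}
\PP^\nu_{p,q}\big((P_1,Q_1)=(p',q')\big)=\pp(p'-p,q'-q)\,\frac{\hz_{p',q'}}{\hz_{p,q}}\qquad\text{for }p,q,p',q'\ge2.
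\end{equation}
Let $\varphi(u,v)=\sum\pp(i,j)(u_c/u)^i(u_c/v)^j$ for $u,v\in(0,u_c]$. Summing the table gives $u(\varphi-1)=\mathcal R(u,v)+\nu\mathcal R(v,u)$. By \eqref{eq:R},
\begin{equation}\label{eq:varphi}
\varphi(u,v)-1=\frac{c_\nu D(H,K)}{2U(H)}\Big(\frac{E(H,K)}H+\nu\,\frac{E(K,H)}K\Big).
\end{equation}
In particular, $|\pp|=1$ for $\nu\le\nu_c$. Let $(X_n,Y_n)$ be the random walk started at the origin with step law $\pp/|\pp|$.

\begin{lemma}\label{lem:walk}
Let $\nu\to\nu_c$ and $N\to\infty$, with $N\tau\to\tau_*\in[0,\infty)$ and $N^{1/3}\theta_-\to\kappa_2\in[0,\infty]$. Then $|\pp|^N\to e^{-\mu\tau_*}$. Moreover, $N^{-1}(X_{\lfloor Nt\rfloor},Y_{\lfloor Nt\rfloor})$ converges in law to the process \eqref{eq:levy} in the Skorokhod topology.
\end{lemma}

\begin{proof}
Take $u=u_ce^{-\alpha/N}$ and $v=u_ce^{-\alpha'/N}$ with fixed $\alpha,\alpha'\ge0$. Then $h,k\ge0$, and
\begin{equation}\label{eq:h}
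N(h^3+3ah^2)\to12\alpha,\qquad N(k^3+3ak^2)\to12\alpha'.
\end{equation}
Note that $c_\nu(\nu+1)\to2\mu$ and $c_\nu(\nu-1)\to4\mu'$.

If $\nu\ge\nu_c$, then $h_1=h+\epsilon$ and $k_1=k+\epsilon$ are $O(N^{-1/3})$. We have $E(H,K)=2(h_1^2-h_1k_1+k_1^2-3\epsilon^2)+O(1/N)$. By \eqref{eq:varphi}, \eqref{eq:h} and Lemma~\ref{lem:Dlocal}(i),
\[
N(\varphi-1)=\frac{\mu N}{12}\big(h_1^3-3\epsilon^2h_1+k_1^3-3\epsilon^2k_1\big)+o(1)\to\mu(\alpha+\alpha'-\tau_*).
\]

If $\nu\le\nu_c$, then $E(H,K)=H_c\epsilon(k-h)+2h^2-2hk+H_ck^2-hk^2$. Also $(h+k)^2(h+k+\epsilon)=O(1/N)$ by \eqref{eq:h}. By \eqref{eq:varphi} and Lemma~\ref{lem:Dlocal}(ii),
\[
N(\varphi-1)=\frac{\mu N}{12}(h^3+k^3)+\frac{\mu'N\epsilon}6(h^2-k^2)+o(1).
\]
By \eqref{eq:h}, $N\epsilon h^2/6\to\psi(\alpha)$ and $Nh^3/12\to\alpha-\psi(\alpha)$, and likewise for $k$.

In both cases,
\begin{equation}\label{eq:exponent}
N(\varphi-1)\to\mu(\alpha+\alpha'-\tau_*)-(\mu-\mu')\psi(\alpha)-(\mu+\mu')\psi(\alpha').
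\end{equation}
Taking $\alpha=\alpha'=0$ gives the limit of $|\pp|^N$. The steps are bounded above, so the continuity theorem for Laplace transforms gives the convergence at $t=1$. For random walks this implies functional convergence \cite[Theorem~16.14]{Kal02}.
\end{proof}

Changing one letter of $w$ changes $z_w$ by a factor at most $\nu$. We use this remark several times below.

\begin{lemma}\label{lem:kill}
For every $\Lambda>0$ there is $c_\Lambda>0$ such that the following hold for $\nu$ close to $\nu_c$.
\begin{enumerate}
\item[(i)] If $p,q\ge1$ and $\theta_-^3(p\wedge q)\le\Lambda$, then $\PP^\nu_{p,q}(T_0=1)\ge c_\Lambda/(p\wedge q)$.
\item[(ii)] Let $\eta\in(0,1)$, $N\ge1/\eta$ and $3\theta_-^3N\le\Lambda$. If $p\wedge q\le\eta N$, then $\PP^\nu_{p,q}(T_0>\sqrt\eta\,N)\le\eta^{c_\Lambda/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first triangle has spin $+$ and third vertex $\rho^\dagger$, then $T_0=1$. This event has probability $t_cz_{p+1,0}z_{1,q-1}/z_{p,q}$. We have $\hz_{k,0}\ge c\phi(k)$ for all $k\ge1$, by Theorem~\ref{thm:main} for large $k$ and by continuity in $\nu$ for bounded $k$. Also $\hz_{p,q}\le C\Phi(p,q)$. So (i) follows from Lemma~\ref{lem:Phi}(i)--(ii).

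For (ii), note that $P_n\wedge Q_n\le\eta N+2n$. By (i), the probability is at most the product of $1-c_\Lambda/(\eta N+2n)$ over $0\le n<\lfloor\sqrt\eta N\rfloor$. This product is at most $\eta^{c_\Lambda/4}$.
\end{proof}

\begin{lemma}\label{lem:lyap}
For every $d\in(0,\mu')$ there is $C$ such that $\EE^\nu_{p,q}[T_0]\le(q+C|\theta|^{-3})/d$ for all $p,q$ and all $\nu<\nu_c$ close enough to $\nu_c$.
\end{lemma}

\begin{proof}
Let $\theta\to0^-$ and $|\theta|^3(p\wedge q)\to\infty$. We claim that $\limsup\EE^\nu_{p,q}[Q_1-q]\le-\mu'$.

Let $\mathcal B=\{(i,j):i>-p/2,\ -q/2<j<0\}$. We use \eqref{eq:doob}, Theorem~\ref{thm:main} and Lemma~\ref{lem:Phi}(i). The only increment that increases $Q$ is $(0,1)$, and it has probability $\pp(0,1)+o(1)$. Since $\Phi$ decreases, an increment in $\mathcal B$ has probability at least $(1-o(1))\pp(i,j)$, uniformly over $\mathcal B$. As $|j|\ge q(1-e^{j/q})$ for $j<0$,
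\[
\EE^\nu_{p,q}[Q_1-q]\le\pp(0,1)+o(1)-(1-o(1))\sum_{\mathcal B}q(1-e^{j/q})\,\pp(i,j).
\]
By \eqref{eq:exponent} with $N=q$ and $(\alpha,\alpha')=(0,1)$, the same sum over all $j<0$ is $\pp(0,1)+\mu'+o(1)$. The terms outside $\mathcal B$ contribute at most $q\,\pp(j\le-q/2)+\pp(i\le-p/2)$. This tends to $0$ by Lemma~\ref{lem:walk} with $N=q$ and with $N=p$, because the limit process has no jumps. The claim follows.

Hence there is $\Lambda$ such that, for $\nu$ close to $\nu_c$, the drift of $Q$ is at most $-d$ wherever $|\theta|^3(P\wedge Q)\ge\Lambda$. Elsewhere the drift is at most $1$, and $T_0$ occurs at the next step with probability at least $c|\theta|^3$, by Lemma~\ref{lem:kill}(i). So for $C$ large, the nonnegative process $(Q_n+C|\theta|^{-3})\mathbf 1_{T_0>n}$ has drift at most $-d$ until $T_0$. Optional stopping concludes the proof.
\end{proof}

\section{Local limits --- proof of Theorem~\ref{thm:local}}\label{sec:local}

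In this section, limits are taken as $\nu\to\nu_*$ and $p,q\to\infty$ with no constraint. In particular, their values do not depend on the speeds.

\begin{lemma}[Ratio limits]\label{lem:ratio}
Let $w_0$ be a word, and let $i,j\in\mathbb Z$. If $\nu_*\le\nu_c$, then $z_{-^{q+j}w_0+^{p+i}}/z_{p,q}$ has a finite limit. If $\nu_*>\nu_c$, then $z_{w_0+^{p+i}}/z_{p,0}$ has a finite limit.
\end{lemma}

\begin{proof}
Equation \eqref{eq:flip} expresses $z_{-w}$ in terms of words with fewer letters $-$. Each $z_{k,0}$ is continuous in $\nu$ by \eqref{eq:param}. Hence, by induction, every $z_w$ is continuous in $\nu$.

Let $\nu_*\le\nu_c$. We use induction on the number of letters $-$ in $w_0$. If there is none, the claim holds because $\hz_{p+i,q+j}/\hz_{p,q}\to1$ for all $i,j$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:Phi}(i).

Otherwise, write $w_0=w'{-}w''$, and apply \eqref{eq:flip} to $w=w''{+^{p+i}}{-^{q+j}}w'$. Divide by $z_{p,q}$ and fix $\ell$. The terms $z_{+w}$ and $z_{++w}$ converge by the induction hypothesis. So do the finitely many terms $z_{+w_1}z_{+w_2}$ in which $w_1$ or $w_2$ has length at most $\ell$, the short factor being continuous in $\nu$.

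It remains to show that the upper limit of the sum of the other terms tends to $0$ as $\ell\to\infty$. At the cost of a constant factor, replace the letters of $w''$ by $+$ and those of $w'$ by $-$. The sum is then at most a constant times the probability that the first peeling increment has $\ell^1$-norm at least $\ell$, for boundary lengths $p+O(1)$ and $q+O(1)$. By \eqref{eq:doob}, the probability of each fixed increment converges to its $\pp$-mass at $\nu_*$. These masses sum to $1$, which gives the required bound.

For $\nu_*>\nu_c$, the same induction applies to $w=w''{+^{p+i}}w'$. By Theorem~\ref{thm:main}(ii), the remaining terms are at most $C\sum_{k>\ell}k^{-5/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $R\ge1$, and group the faces outside the ball of radius $R$ into components for adjacency along edges. The faces of the ball, together with the external face, are connected in this sense. So each component has a simple boundary. Since the ball is itself connected, each component meets the boundary of the triangulation in at most one arc.

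In an infinite triangulation, call a component \emph{large} if it is infinite. In a finite one, call it large if it contains the middle edge of the $+$ arc or of the $-$ arc. The \emph{hull} $\mathfrak h_R$ is what remains when the large components are removed, with its spins and its marked boundary edges. It is finite, and it determines the ball.

Under $\PP^{\nu_*}_\infty$, call the hull \emph{good} in the following cases:
\begin{itemize}
\item $\nu_*\le\nu_c$, and there is one large component;
\item $\nu_*>\nu_c$, and there are two large components, one containing only $+$ boundary edges and the other only $-$ boundary edges.
\end{itemize}
By the description of $\PP^{\nu_*}_\infty$ recalled in the introduction, the hull is good with probability tending to $1$ as $R\to\infty$.

Let $\mathfrak e$ be a good hull. The arcs along which it meets the large components are at distance at least $R$ from $\rho$, so what is glued there does not affect the ball. Hence, for $p,q$ large, $\mathfrak h_R=\mathfrak e$ if and only if the triangulation is obtained by gluing an arbitrary triangulation of a polygon of the right perimeter along each such arc. This condition can be read in a ball whose radius depends only on $\mathfrak e$. According to the case, its probability is
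\[
t_c^{\,n_1}\nu^{n_2}\,\frac{z_{-^{q+j}w_0+^{p+i}}}{z_{p,q}}\qquad\text{or}\qquad
t_c^{\,n_1}\nu^{n_2}\,\frac{z_{w_0+^{p+i}}\;z_{w_0'-^{q+j}}}{z_{p,q}},
\]
where the integers $n_1,n_2,i,j$ and the words $w_0,w_0'$ depend only on $\mathfrak e$.

This probability converges by Lemma~\ref{lem:ratio}. In the second case we also use spin-flip symmetry, and the convergence of $z_{p,0}z_{0,q}/z_{p,q}$ given by Theorem~\ref{thm:main}(ii). Along the sequence $\nu=\nu_*$, $p=q$, the limit is $\PP^{\nu_*}_\infty(\mathfrak h_R=\mathfrak e)$ by \cite[Theorem~4]{CT23}. So this is the limit along every sequence.

Let $\mathcal E$ be an event determined by a ball of radius at most $R$. Summing over good hulls, Fatou's lemma gives
\[
\liminf\PP^\nu_{p,q}(\mathcal E)\ge\PP^{\nu_*}_\infty(\mathcal E,\ \mathfrak h_R\text{ is good}).
\]
Let $R\to\infty$, and apply the same bound to the complement of $\mathcal E$. This proves the convergence.

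For continuity, let $\nu_n\to\nu_*$. Choose $p_n\ge n$ such that $\PP^{\nu_n}_{p_n,p_n}$ is within Prokhorov distance $1/n$ of $\PP^{\nu_n}_\infty$, and apply the convergence just proved.
\end{proof}

\section{Scaling limits of $T_m$ --- proof of Theorem~\ref{thm:T}}\label{sec:scaling}

Multiplying \eqref{eq:doob} along a path gives, for $\ell\ge1$ and $n\ge0$,
\begin{equation}\label{eq:path}
\PP^\nu_{p,q}(T_\ell>n)=|\pp|^n\,\EE\Big[\frac{\hz_{p+X_n,q+Y_n}}{\hz_{p,q}};\ \min_{k\le n}\,(p+X_k)\wedge(q+Y_k)>\ell\Big].
\end{equation}

\paragraph{Regimes II to V.}
Lemma~\ref{lem:walk} applies with $N=p$. We have $\tau_*=(\kappa_1)_+^{3/2}/3$ in regime II, and $\tau_*=0$ otherwise. Also $\kappa_2=0$ in regimes II and III, and $\kappa_2=\infty$ in regime V. Define
\[
\mathcal F(t)=e^{-\mu\tau_*t}\,\EE\big[\Psi(1+\mathcal X_t,\lambda+\mathcal Y_t);\ I_t>0\big]\big/\Psi(1,\lambda).
\]
Take $\ell=\eta p$ and $n=\lfloor tp\rfloor$ in \eqref{eq:path}. On the event considered there, $(p+X_n,q+Y_n)/p$ lies in a compact subset of $(0,\infty)^2$, where Corollary~\ref{cor:regimes} holds uniformly. Hence every limit point of $\PP^\nu_{p,q}(T_{\eta p}>tp)$ is at most $\mathcal F(t)$. It is also at least the same expression with $I_t>\eta$ in place of $I_t>0$. Letting $\eta\to0$, we get
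\begin{equation}\label{eq:lower}
\liminf\PP^\nu_{p,q}(T_m>tp)\ge\mathcal F(t).
\end{equation}

In regimes II to IV, $\theta_-^3p$ is bounded. By the Markov property and Lemma~\ref{lem:kill}(ii), $T_0-T_{\eta p}\le\sqrt\eta\,p$ with probability at least $1-\eta^c$. Letting $\eta\to0$, we get
\begin{equation}\label{eq:upper}
\limsup\PP^\nu_{p,q}(T_m>tp)\le\mathcal F(t')\qquad\text{for all }t'<t.
\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, $\mathcal F$ is nonincreasing. It is then right-continuous by Fatou's lemma. So $T_m/p$ converges in law, in $[0,\infty]$, to a variable with tail $\mathcal F$. In regime IV, this variable is finite by Lemma~\ref{lem:lyap}. In regimes II and III, we have $\mathcal X_t=\mathcal Y_t=\mu t$, and the exponential factors cancel:
\[
\mathcal F(t)=\int_{\mu t}^\infty g(1+\ell)g(\lambda+\ell)\dd\ell\ \Big/\int_0^\infty g(1+\ell)g(\lambda+\ell)\dd\ell.
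\]

In regime V, we have $\mathcal X_t=-\mathcal Y_t=\mu't$, and $\Psi$ depends only on $x+y$. So $\mathcal F(t)=1$ for $t<\lambda/\mu'$. By \eqref{eq:lower}, for each $\eta>0$ we have $T_m/q\ge1/\mu'-\eta$ with probability tending to $1$. On the other hand, $|\theta|^{-3}=o(q)$, so Lemma~\ref{lem:lyap} gives $\limsup\EE^\nu_{p,q}[T_m/q]\le1/\mu'$. Hence $T_m/q\to1/\mu'$ in probability.

\paragraph{Regime I.}
Put $N=1/\tau$ and $\ell=(p\wedge q)/2$. Then $N\to\infty$ and $N=o(p)$. Lemma~\ref{lem:walk} applies with $\tau_*=1$. Up to time $tN$, the walk moves by $o(p)$ in probability. By Corollary~\ref{cor:regimes}, the ratio in \eqref{eq:path} is therefore bounded and tends to $1$ in probability. Hence
\[
\PP^\nu_{p,q}(T_\ell>tN)\to e^{-\mu t}.
\]
By Lemma~\ref{lem:kill}(ii), it remains to show that, for each $\eta>0$,
\begin{equation}\label{eq:land}
\PP^\nu_{p,q}\big(T_\ell\le tN,\ P_{T_\ell}\wedge Q_{T_\ell}>\eta N\big)\to0.
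\end{equation}

First consider the event that $P_n\wedge Q_n\le3\ell/2$ for some $n<T_\ell$ with $n\le tN$. Apply \eqref{eq:doob} up to the first such $n$. The ratio of partition functions is again bounded. So this event has probability at most $C\,\PP(\min_{n\le tN}X_n\wedge Y_n\le-\ell/2)$, which tends to $0$.

Outside this event, the event in \eqref{eq:land} requires a step in which one coordinate drops by at least $\ell/2$ and lands at some $k>\eta N$. The other coordinate remains of order $p$. Such an increment has $\pp$-mass at most $C\phi(p)$. Since $\cK\le1/\tau$, the value of $\hz$ after the step is at most $C\phi(k)\phi(p)/\tau$. Its value before the step is at least $c\phi(p)^2/\tau$. By \eqref{eq:doob} and Lemma~\ref{lem:Phi}(iii), the probability that such a step occurs by time $tN$ is at most
\[
CtN\sum_{k>\eta N}\phi(k)\le CtN(\eta N)^{-4/3}\to0.
\]
This proves \eqref{eq:land} and completes the proof of Theorem~\ref{thm:T}.\qed

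\begin{remark}\label{rem:process}
Consider regimes II to IV, and let $t$ be a continuity point of $\mathcal F$. The proof shows that $\limsup\PP^\nu_{p,q}(T_{\eta p}\le tp<T_m)\to0$ as $\eta\to0$. One may insert a bounded continuous functional of the path in \eqref{eq:path}. It follows that, on $\{T_m>tp\}$, the law of the rescaled perimeter process up to time $t$ converges to the law of $(1+\mathcal X,\lambda+\mathcal Y)$ weighted by
\[
e^{-\mu\tau_*t}\,\mathbf 1_{I_t>0}\,\Psi(1+\mathcal X_t,\lambda+\mathcal Y_t)/\Psi(1,\lambda).
\]
In regime IV this process has jumps. So the one-jump phenomenon of \cite{CT20,CT23} persists at the macroscopic scale through regimes II and III, and breaks down in the second window.
\end{remark}

\end{document}
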